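\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Ab}{\mathbb A}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\Cb}{\mathbb C}
\newcommand*{\Db}{\mathbb D}
\newcommand*{\Nb}{\mathbb N}
\newcommand*{\Pb}{\mathbb P}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dd}{\mathrm d}
\newcommand*{\ee}{\mathrm e}
\newcommand*{\ii}{\mathrm i}
\newcommand*{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\title{Divergence and Optimal Truncation of the Chen--Strichartz Series for L\'evy Processes and Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

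\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how accurately the Chen--Strichartz series represents the flow of an It\^o equation with analytic vector fields. Ebrahimi-Fard, Patras and Wiese obtained the series as a formal identity for independent L\'evy processes with all moments. We allow an arbitrary driving semimartingale, scaled by an amplitude $\eps$. Almost surely, the $n$-th term of the series is at most $n!\,\alpha^{-n}$ for large $n$, and the exponential of the optimally truncated series is within $\ee^{-\alpha/\eps}$ of the flow for small $\eps$, for every $\alpha<2\pi\rho$. Here $\rho$ is the radius of the largest disc of complex times on which the trajectory of the first term exists. The constant $2\pi\rho$ is optimal in two senses, for every L\'evy process, whenever its path is not linear. For almost all polynomial vector fields of any given degree at least three, the series diverges at exactly this rate. For an explicit planar system, no autonomous vector field approximates the flow with a larger exponent.

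\medskip\noindent
\textbf{Keywords:} L\'evy processes, semimartingales, stochastic flow, Chen--Strichartz series, Gevrey asymptotics, optimal truncation
\end{abstract}

\section{Introduction}

We study It\^o equations in $\Rb^N$ with analytic vector fields, driven by L\'evy processes or by general semimartingales. The logarithm of the flowmap of such an equation is a formal series of commutators of vector fields, the Chen--Strichartz series. Our question is in which sense, and how accurately, the exponential of this series reproduces the flow. For deterministic equations the series goes back to Magnus, Chen and Strichartz, see \cite{Strichartz}. For Wiener-driven equations, Ben Arous \cite{BenArous} proved its convergence under restrictions on the Lie algebra of the vector fields, and Castell \cite{Castell} estimated the remainder at each fixed order. See Feng \& Zhang \cite{FengZhang} for Gaussian drivers and Kamm, Pagliarani \& Pascucci \cite{KPP} for convergence in the linear case.

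Our point of departure is the theorem of Ebrahimi-Fard, Patras \& Wiese \cite{EPW}, which extends \cite{EMPW} to equations with jumps. It gives the series explicitly, as a formal identity, for independent L\'evy processes with moments of all orders. Related logarithmic expansions for non-geometric rough paths are due to Kern \& Lyons \cite{KL} and Bellingeri, Ferrucci \& Tapia \cite{BFT}, and rough equations with jumps are treated by Friz \& Zhang \cite{FZ}. As far as we know, the dependence of the remainder on the order of truncation had not been determined for general analytic vector fields, even for Wiener drivers.

The equations we consider have the form
\begin{equation}\label{sde}
Y^\eps_t(y)=y+\eps\sum_{i=0}^\ell\int_0^tV_i\bigl(Y^\eps_{s-}(y)\bigr)\,\dd X^i_s .
\end{equation}
Here $X^0_t=t$, and $X^1,\dots,X^\ell$ are arbitrary real semimartingales starting at zero, on a filtered space satisfying the usual conditions. They may be dependent, may jump simultaneously and need not have any moments. The $V_i$ are holomorphic on an open set $U\subset\Cb^N$ and real on $U\cap\Rb^N$. The amplitude $\eps$ records the grading used in \cite{EPW}, whose equations correspond to $\eps=1$. We write the Chen--Strichartz series, its truncations and its first term as
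\[
L^\eps(t)=\sum_{n\ge1}\eps^nL_n(t),\qquad
L^\eps_{\le n}(t)=\sum_{k=1}^n\eps^kL_k(t),\qquad
L_1(t)=v_t:=\sum_{i=0}^\ell X^i_tV_i .
\]
The time-one map of a vector field $Z$ is denoted $\exp(Z)$. For a holomorphic vector field $v$ on $U$ we set
\[
\rho(v,y):=\sup\bigl\{r:\ u'=v(u),\ u(0)=y\text{ has a holomorphic solution }u\colon\{|\zeta|<r\}\to U\bigr\}.
\]
Our main estimate is that almost surely, for every $0<\alpha<2\pi\rho(v_t,y)$ and all small $\eps>0$,
\begin{equation}\label{main}
\bigl|Y^\eps_t(y)-\exp\bigl(L^\eps_{\le\lfloor\alpha/\eps\rfloor}(t)\bigr)(y)\bigr|\le\ee^{-\alpha/\eps}.
\end{equation}
The exponent depends on the driver only through the increment $X_t$. The roughness and the jumps of the path only affect how small $\eps$ must be.

Exponentially small errors are classical in deterministic averaging and backward error analysis, see Neishtadt \cite{Neishtadt}, Benettin \& Giorgilli \cite{BG} and Ramis \& Sch\"afke \cite{RS}, and Gelfreich \& Vieiro \cite{GV} for explicit constants. The principle that complex-time singularities of the limit flow govern the exponent is also known there, from separatrix splitting \cite{FS} and from Treschev's continuous averaging \cite{Treschev}. Beauchard, Le Borgne \& Marbach \cite{BLM} gave deterministic examples of analytic vector fields whose Magnus series diverges.

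We use two tools to prove \eqref{main}. The first is a maximal inequality that bounds all tree-indexed It\^o integrals of a semimartingale at once. The second is a Banach algebra of divergent series in which the logarithm of a near-identity map is found by a contraction argument. It gives the constant $2\pi$ for the formal logarithm itself, with the uniformity that the stochastic problem requires.

In summary, our results are the following.
\begin{enumerate}
\item For every semimartingale we prove \eqref{main} and the bound
\[
\limsup_{n\to\infty}|L_n(t)(y)/n!|^{1/n}\le\frac1{2\pi\rho(v_t,y)}
\]
(Theorem \ref{thm:main}). We also obtain exponentially small errors for $\eps=1$ and small times (Corollary \ref{cor:time}).
\item If the commutators grow at most geometrically, the Chen--Strichartz formula is exact up to a positive random time (Proposition \ref{prop:exact}).
\item For almost all vector fields, the series diverges whenever the path is not linear. For L\'evy processes the bound in item 1 is then an equality (Theorem \ref{thm:generic}).
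\item For an explicit quadratic system, the exponent in \eqref{main}, taken uniformly on a rectangle, cannot be improved by using any other autonomous vector field (Theorem \ref{thm:lower}).
\end{enumerate}

Section \ref{sec:trees} shows that the flow is analytic in $\eps$, and Section \ref{sec:lie} recalls the formal series in the generality we need. Section \ref{sec:log} contains the deterministic estimate, from which we derive the upper bounds in Section \ref{sec:main}. The two optimality results are in Sections \ref{sec:generic} and \ref{sec:lower}. Section \ref{sec:end} discusses their scope.

\section{Tree expansion of the flow}\label{sec:trees}

Throughout, $|\cdot|$ is the maximum norm and $\Db$ is the open unit disc. We use planar rooted trees with vertices labelled by $0,\dots,\ell$. The tree $\tau=[\tau_1,\dots,\tau_k]_i$, $k\ge0$, has root label $i$ and ordered branches $\tau_1,\dots,\tau_k$, and $|\tau|$ is its number of vertices. We set
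\[
X^\tau_t:=\int_0^tX^{\tau_1}_{s-}\cdots X^{\tau_k}_{s-}\,\dd X^i_s,\qquad
F_\tau:=\frac1{k!}V_i^{(k)}(F_{\tau_1},\dots,F_{\tau_k}),
\]
where $V_i^{(k)}$ is the $k$-th derivative. By Taylor's formula, the series
\begin{equation}\label{bseries}
\Phi^\eps_t:=\id+\sum_{n\ge1}\eps^n\Phi_n(t),\qquad
\Phi_n(t):=\sum_{|\tau|=n}X^\tau_tF_\tau,
\end{equation}
solves \eqref{sde} order by order in $\eps$. Note that $\Phi_1(t)=v_t$.

\begin{definition}[Tree norm]
We set $\Lambda_t:=\sup_\tau\sup_{s\le t}|X^\tau_s|^{1/|\tau|}$.
\end{definition}

The process $\Lambda$ is adapted and increasing, and $\Lambda_t\ge|X_t|\ge t$. For continuous branched rough paths, bounds on tree integrals of all orders are due to Gubinelli \cite{Gubinelli} and Boedihardjo \cite{Boedihardjo}. For semimartingales there is a direct argument. Write $X^i=M^i+A^i$, where $M^i$ is a locally square-integrable martingale, $A^i$ has finite total variation $|A^i|$, and both start at zero. Put
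\[
\Gamma_t^2:=\sum_i\bigl(\langle M^i\rangle_t+|A^i|_t^2\bigr).
\]

\begin{lemma}[Maximal inequality]\label{lem:max}
For all $\theta,\eta>0$,
\[
\Pb(\Lambda_t>\theta)\le16\,\eta^2/\theta^2+2\,\Pb(\Gamma_t\ge\eta).
\]
In particular, almost surely $\Lambda_t<\infty$ for all $t$, and $\Lambda_t\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
We may assume $\eta\le\theta/4$. Consider the vector $\Xi_s=(\theta^{-|\tau|}X^\tau_s)_{|\tau|\le n}$ with the Euclidean norm $\|\cdot\|$, and let $T_n=\inf\{s:\|\Xi_s\|^2>1/2\}$. We have $\Xi=\sum_i\int h_i\,\dd X^i$. The vector $h_i(s)$ has coordinate $\theta^{-1}\Xi^{\tau_1}_{s-}\cdots\Xi^{\tau_k}_{s-}$ at $[\tau_1,\dots,\tau_k]_i$, and vanishes at trees with another root label. So the $h_i$ have disjoint supports, and
\[
\|h_i(s)\|^2\le\theta^{-2}\sum_{k\ge0}\|\Xi_{s-}\|^{2k}\le2\theta^{-2}\qquad(s\le T_n).
\]
Split $\Xi$, stopped at $T_n$, into the integrals $\Xi^M$ and $\Xi^A$ against $M$ and $A$. On $\{\Gamma_t<\eta\}$ we have $\|\Xi^A_s\|^2\le2\eta^2/\theta^2\le1/8$ for $s\le t$. If also $T_n\le t$, then $\|\Xi_{T_n}\|^2\ge1/2$, and so $\|\Xi^M_{T_n}\|^2\ge1/8$.

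The process $\|\Xi^M\|^2$ is dominated in Lenglart's sense by the predictable process $2\theta^{-2}\sum_i\langle M^i\rangle$. Lenglart's inequality \cite[I.3.30]{JS} therefore gives
\[
\Pb\Bigl(\sup_{s\le t}\|\Xi^M_s\|^2\ge\tfrac18\Bigr)\le16\,\eta^2/\theta^2+\Pb(\Gamma_t\ge\eta).
\]
Hence $\Pb(T_n\le t)$ obeys the stated bound. The events $\{T_n\le t\}$ increase with $n$, and their union contains $\{\Lambda_t>\theta\}$. The last assertions follow because $\Lambda$ is monotone, $\Gamma_t<\infty$ and $\Gamma_{0+}=0$.
\end{proof}

\begin{proposition}[Analyticity of the flow]\label{prop:flow}
Suppose $|V_i|\le M$ on $y+R\Db^N\subset U$. There are $C_0,c_0>0$, depending only on $N,\ell,M,R$, with $C_0c_0<1$ and
\[
|\Phi_n(t)(y)|\le(C_0\Lambda_t)^n .
\]
For real $y$ and $\eps$, almost surely, $Y^\eps_t(y)$ exists and equals $\Phi^\eps_t(y)$ for all $t$ with $|\eps|\Lambda_t\le c_0$.
\end{proposition}

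\begin{proof}
By Cauchy's estimates, the multilinear map $V_i^{(k)}(y)/k!$ has norm at most $M(N/R)^k$. Thus $|F_\tau(y)|\le M^n(N/R)^{n-1}$ if $|\tau|=n$. There are at most $(4\ell+4)^n$ such trees, so $\sum_{|\tau|=n}|F_\tau(y)|\le C_0^n$ for a suitable $C_0$.

Choose $c_0$ with $\sum_{n\ge1}(C_0c_0)^n\le R/(2N)$, and let $T=\inf\{t:|\eps|\Lambda_t>c_0\}$. For $s\le T$ we have $|\eps^{|\tau|}X^\tau_{s-}|\le c_0^{|\tau|}$. Hence the series
\[
\widetilde Y_s:=y+\sum_\tau\eps^{|\tau|}X^\tau_{s-}F_\tau(y),\qquad
\eps V_i(\widetilde Y_s)=\sum_{\tau=[\tau_1,\dots,\tau_k]_i}\eps^{|\tau|}X^{\tau_1}_{s-}\cdots X^{\tau_k}_{s-}F_\tau(y)
\]
have convergent deterministic majorants on $[0,T]$. By dominated convergence for stochastic integrals, the partial sums of \eqref{bseries} at $y$, stopped at $T$, converge locally uniformly in probability to
\[
Z_t:=y+\eps\sum_i\int_0^{t\wedge T}V_i(\widetilde Y_s)\,\dd X^i_s .
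\]
So $Z_t=\Phi^\eps_t(y)$ when $|\eps|\Lambda_t\le c_0$, and $Z_{s-}=\widetilde Y_s$ for $s\le T$. Thus $Z$ solves \eqref{sde} on $[0,T]$, and we conclude by pathwise uniqueness.
\end{proof}

From now on we use $\Phi^\eps_t(y)$ as the version of $Y^\eps_t(y)$ in this range. It is analytic in $(\eps,y)$.

\section{The exponential Lie series}\label{sec:lie}

The construction in this section is that of \cite{EPW}, with a larger alphabet to allow simultaneous jumps. Let $\Ab=\Nb^{\ell+1}\setminus\{0\}$, with unit vectors $\mathbf e_0,\dots,\mathbf e_\ell$. The grade $g(a)$ of a letter is the sum of its entries. A word $w=a_1\cdots a_k$ has length $|w|=k$ and grade $g(w)=\sum_jg(a_j)$. We write $\Sigma w$ for the letter $a_1+\dots+a_k$.

Quadratic covariation is commutative and associative, so $I_{\mathbf e_i}:=X^i$ and $I_{a+b}:=[I_a,I_b]$ define $I_a$ for all letters. For words we put $I_{wa}(t):=\int_0^tI_w(s-)\,\dd I_a(s)$, with $I_w=1$ for the empty word. We also put
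\[
J_w:=\sum_{w=w_1\cdots w_k}\frac{I_{(\Sigma w_1)\cdots(\Sigma w_k)}}{|w_1|!\cdots|w_k|!},
\]
where the sum is over factorisations into non-empty words. The $I_w$ multiply by the quasi-shuffle product \cite{CEMW}. Hoffman's exponential is an isomorphism from the shuffle algebra to the quasi-shuffle algebra \cite{Hoffman}, so the $J_w$ multiply by the shuffle product.

We identify vector fields with derivations, and define differential operators $D_a$ and $V_a$ by the generating series
\[
f\Bigl(y+\sum_ix_iV_i(y)\Bigr)=f(y)+\sum_ax^aD_af(y),\qquad
\sum_ax^aV_a=\log\Bigl(1+\sum_ax^aD_a\Bigr).
\]
The logarithm of a formal substitution operator $\varphi$ with constant term $1$ is a derivation. Indeed, $\ee^{k\log\varphi}$ is multiplicative for $k\in\Nb$, hence for all $k$ since its coefficients are polynomials in $k$, and we may differentiate at $k=0$. So the $V_a$ are vector fields. They are the multivariate form of the renormalised vector fields of \cite{EPW}. For $w=a_1\cdots a_k$ we write
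\[
D_w=D_{a_1}\cdots D_{a_k},\qquad V_w=V_{a_1}\cdots V_{a_k},\qquad
V_{[w]}=[V_{a_1},[V_{a_2},\dots[V_{a_{k-1}},V_{a_k}]\dots]].
\]

\begin{proposition}[Formal Chen--Strichartz series]\label{prop:formal}
The flowmap $\varphi^\eps_t\colon f\mapsto f\circ\Phi^\eps_t$ satisfies, as a formal series in $\eps$,
\begin{equation}\label{words}
\varphi^\eps_t=\sum_w\eps^{g(w)}I_w(t)D_w=\sum_w\eps^{g(w)}J_w(t)V_w .
\end{equation}
Its logarithm is $L^\eps(t)=\sum_n\eps^nL_n(t)$, with
\begin{equation}\label{CS}
L_n(t)=\sum_{g(w)=n}J_w(t)\sum_{\sigma\in\mathbb S_{|w|}}
\frac{(-1)^{d(\sigma)}}{|w|^2}\binom{|w|-1}{d(\sigma)}^{-1}V_{[\sigma(w)]} .
\end{equation}
Here $\sigma(w)=a_{\sigma(1)}\cdots a_{\sigma(k)}$, and $d(\sigma)$ is the number of descents. The exceptional null set does not depend on the $V_i$, which may also be complex.
\end{proposition}

\begin{proof}
Modulo $\eps^{n+1}$ we may replace $f$ and the $V_i$ by Taylor polynomials at $y$. For a polynomial $f$ and a semimartingale $Y$, It\^o's formula reads
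\[
\dd f(Y)=\sum_{\nu\ne0}\frac1{\nu!}\partial^\nu f(Y_-)\,\dd[Y]^\nu,
\]
where $[Y]^\nu$ is the iterated covariation of $\nu_j$ copies of each $Y^j$. For $Y=\Phi^\eps(y)$, multilinearity of the covariation turns this into
$\dd f(Y)=\sum_a\eps^{g(a)}(D_af)(Y_-)\,\dd I_a$, order by order. Iteration gives the first identity in \eqref{words}. At each order it is a polynomial identity in finitely many derivatives of $f$ and the $V_i$ at $y$. Almost surely it holds for all rational values of these derivatives, and hence for all complex values.

The second identity follows on substituting $D_a=\sum_{\Sigma w=a}V_w/|w|!$. As $J$ is a shuffle character, \eqref{CS} is the classical formula for the logarithm of such a character, combined with the Dynkin--Specht--Wever theorem \cite[Chapters 1 and 3]{Reutenauer}.
\end{proof}

\begin{remark}
For independent L\'evy processes, \eqref{CS} is the main theorem of \cite{EPW}, where the exponent $-1$ on the binomial coefficient is omitted in print.
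\end{remark}

\section{Logarithms of near-identity maps}\label{sec:log}

This section is deterministic. Let $\Phi^\eps=\id+\sum_n\eps^n\Phi_n$, and let $\sum_n\eps^nL_n$ be the logarithm of $f\mapsto f\circ\Phi^\eps$. For $M,R>0$ and $b\ge1$ we consider the following hypothesis.

\begin{itemize}
\item[(H)] The equation $u_0'=\Phi_1(u_0)$, $u_0(0)=y$, has a holomorphic solution on $\Db$. On $u_0(\Db)+R\Db^N$, each $\Phi_n$ is holomorphic and satisfies $|\Phi_n|\le Mb^{n-1}$.
\end{itemize}

We shall solve for the formal trajectory of the logarithm. For $0<q<1$, $\kappa>0$ and $\lambda\ge1$, define on $\Cb[[\eps,\zeta]]$
\[
\Bigl\|\sum_{j,m}f_{jm}\eps^j\zeta^m\Bigr\|:=\sum_{j,m}|f_{jm}|\frac{\kappa^jq^m}{(m+\lambda)_j},
\qquad(x)_j:=x(x+1)\cdots(x+j-1).
\]
For vectors we take the maximum over components. Put $E=\eps\partial_\zeta$ and $\mathcal If=\int_0^\zeta f$.

\begin{lemma}\label{lem:algebra}
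The series of finite norm form a Banach algebra, in which $\|\eps\|=\kappa/\lambda$ and $\|Ef\|\le(\kappa/q)\|f\|$. If $\zeta^m$ divides $f$, then $\|\mathcal If\|\le\|f\|/(m+1)$. If $f=f(\zeta)$ is holomorphic on $\Db$, then $\|f\|\le\sup_\Db|f|/(1-q)$.
\end{lemma}

\begin{proof}
The last claim is Cauchy's estimate. The others can be checked on monomials. Submultiplicativity follows from $(m+m'+\lambda)_{j+j'}\ge(m+\lambda)_j(m'+\lambda)_{j'}$. For $m\ge1$, the operator $E$ multiplies the norm of $\eps^j\zeta^m$ by $\frac\kappa q\cdot\frac m{m-1+\lambda}$. The operator $\mathcal I$ multiplies it by at most $q/(m+1)$, for every $m\ge0$.
\end{proof}

Thus increasing $\lambda$ makes $\eps$ small without changing the bound on $E$.

\begin{proposition}[Growth and truncation]\label{prop:det}
Let $0<\kappa<2\pi$. There is $C=C(N,M,R,\kappa)$ such that \textup{(H)} implies the following.
\begin{enumerate}
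\item[(a)] For all $n\ge1$ we have $|L_n(y)|\le C\prod_{j=1}^{n-1}\dfrac{j+Cb}\kappa$.
\item[(b)] If $n\ge Cb$ and $|\eps|\le\ee\kappa/n$, then $\Phi^\eps(y)$ and $\exp(L^\eps_{\le n})(y)$ are defined, and
\[
\bigl|\Phi^\eps(y)-\exp(L^\eps_{\le n})(y)\bigr|\le\Bigl(\frac{n|\eps|}{\ee\kappa}\Bigr)^{n+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All constants below depend only on $N,M,R,\kappa$.

(a) Let $Z=\sum_n\eps^{n-1}L_n$ and $u=(\ee^{\zeta Z}\id)(y)\in\Cb^N[[\eps,\zeta]]$. Then $L_n(y)$ is the coefficient of $\eps^{n-1}\zeta$ in $u$, and $u=u_0+z$ with $z$ divisible by $\eps$. We have $\ee^{\eps Z}\id=\Phi^\eps$ and $(\ee^{\zeta Z}f)(y)=f(u)$, so $u(\eps,\zeta+\eps)=\Phi^\eps(u)$. In other words,
\[
(\ee^E-1)u=\eps\,G(z),\qquad
G(z):=\sum_{j\ge0}\sum_{\nu\in\Nb^N}\eps^jG_{j\nu}z^\nu,\qquad
G_{j\nu}:=\frac{\partial^\nu\Phi_{j+1}(u_0)}{\nu!}.
\]
Let $\beta(x)=x/(\ee^x-1)=1+x\beta_1(x)$. Applying $\beta(E)$ and dividing by $\eps$ gives $\partial_\zeta u=\beta(E)G(z)$. Write $G(z)=\Phi_1(u_0)+Az+G^\sharp(z)$ with $A=\Phi_1^{(1)}(u_0)$, and let $\Pi f=f-f|_{\zeta=0}$. Integrating in $\zeta$ we obtain
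\begin{equation}\label{fixed}
z=\mathcal I(Az)+\mathcal IG^\sharp(z)+\eps\,\Pi\beta_1(E)G(z).
\end{equation}
The terms of total degree $n$ on the right involve only terms of $z$ of lower total degree. So \eqref{fixed} has only one formal solution divisible by $\eps$.

Fix $q<1$ with $\kappa/q<2\pi$. The series $\beta_1$ has radius of convergence $2\pi$, so by Lemma \ref{lem:algebra} the operator $\beta_1(E)$ is bounded uniformly in $\lambda$. By the same lemma and Cauchy's estimates,
\[
\|G_{j\nu}\|\le\frac{Mb^jR^{-|\nu|}}{1-q}.
\]
In particular, multiplication by $A$ has norm at most a constant $C_A$. Each application of $\mathcal I$ gains a factor $\zeta$, so $\|(\mathcal IA)^k\|\le C_A^k/k!$ and $\|(1-\mathcal IA)^{-1}\|\le\ee^{C_A}$. Equation \eqref{fixed} thus becomes
\[
z=\mathcal T(z):=(1-\mathcal IA)^{-1}\bigl(\mathcal IG^\sharp(z)+\eps\,\Pi\beta_1(E)G(z)\bigr).
\]

Let $0<\eta\le\min(\kappa,1/2)$ and $0<\delta\le R/2$, and take $\lambda=\kappa b/\eta$. Then $\lambda\ge1$ and $\|\eps\|\le b\|\eps\|=\eta$. Every term of $G^\sharp$ has $j\ge1$ or $|\nu|\ge2$. Summing geometric series, we find for $\|z\|,\|\tilde z\|\le\delta$ that
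\[
\|\mathcal T(z)\|\le C_1(\eta+\delta^2),\qquad
\|\mathcal T(z)-\mathcal T(\tilde z)\|\le C_1(\eta+\delta)\|z-\tilde z\|.
\]
Choose first $\delta$ and then $\eta$ small, independently of $b$. Then $\mathcal T$ is a contraction of the closed $\delta$-ball in the space of series divisible by $\eps$. Its fixed point is the formal solution, so $\|z\|\le\delta$. The coefficient of $\eps^{n-1}\zeta$ gives
\[
|L_n(y)|\le\delta q^{-1}\kappa^{-(n-1)}(1+\lambda)_{n-1}\qquad(n\ge2).
\]
Together with $|L_1(y)|\le M$, this proves (a).

(b) By Cauchy's estimate and Gronwall's lemma along rays, there is a constant $R'\in(0,1)$ such that trajectories of $\Phi_1$ starting in $y+R'\Db^N$ exist on $\Db$ and stay within $R/2$ of $u_0$. Apply (a) at all these starting points, with $R/2$ and $\kappa'=(\kappa+2\pi)/2$, and call the constant $C'$. Let $\vartheta=\kappa/\kappa'<1$. For $|\eps|\le\ee\kappa/n$ we get, on $y+R'\Db^N$,
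\[
|\eps^kL_k|\le C'|\eps|\,x_1\cdots x_{k-1},\qquad x_j:=\ee\vartheta\,\frac{j+C'b}n .
\]
The $x_j$ increase, so $x_1\cdots x_k\le\gamma^k$ for $k\le n$, where
\[
\gamma:=(x_1\cdots x_n)^{1/n}\le\ee\vartheta\exp\int_\mu^{1+\mu}\log x\,\dd x,\qquad\mu:=\frac{1+C'b}n .
\]
The upper bound tends to $\vartheta$ as $\mu\to0$. Hence, if $n\ge Cb$ with $C$ large, then $\gamma\le(1+\vartheta)/2$ and $|L^\eps_{\le n}|\le C''/n\le R'/2$ on $y+R'\Db^N$. So $\exp(L^\eps_{\le n})(y)$ is defined, holomorphic in $\eps$, and within $1/2$ of $y$. For $C$ large we also have $b|\eps|\le1/2$, and so $|\Phi^\eps(y)-y|\le2M|\eps|\le1/2$.

The difference in (b) is therefore bounded by $1$ on the disc $|\eps|\le\ee\kappa/n$. It is $O(\eps^{n+1})$ by the definition of the logarithm. The Schwarz lemma, used in the same way in \cite{GV}, gives the claim.
\end{proof}

\section{Chen--Strichartz formula with remainder}\label{sec:main}

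We work on the almost sure event on which $\Lambda$ is finite and Proposition \ref{prop:formal} holds. We first give a non-asymptotic estimate, which covers both small amplitudes and small times. Given a compact set $K\subset U$ and $H>0$, we call $r>0$ \emph{admissible} for $(t,y)$ if $r|X_t|\le H$ and the trajectory of $v_t$ from $y$ exists and stays in $K$ for all complex times $|\zeta|<r$.

\begin{proposition}[Uniform estimate]\label{prop:uniform}
Let $0<\kappa<2\pi$. There is a deterministic constant $C=C(V,K,H,\kappa)$ with the following property. If $r$ is admissible for $(t,y)$ and $b=1+r^2\Lambda_t^2$, then
\begin{equation}\label{coef}
|L_n(t)(y)|\le\frac Cr\prod_{j=1}^{n-1}\frac{j+Cb}{\kappa r}\qquad(n\ge1).
\end{equation}
If moreover $y$ is real, $n\ge Cb$ and $0<\eps\le\ee\kappa r/n$, then
\begin{equation}\label{rem}
\bigl|Y^\eps_t(y)-\exp\bigl(L^\eps_{\le n}(t)\bigr)(y)\bigr|\le\Bigl(\frac{n\eps}{\ee\kappa r}\Bigr)^{n+1}.
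\end{equation}
The constant depends on $V$ only through a bound on a fixed neighbourhood of $K$, and \eqref{coef} also holds for complex $V_i$.
\end{proposition}

\begin{proof}
Choose $R$ such that the $V_i$ are bounded on $K+2R\Db^N\subset U$. On $K+R\Db^N$ we have $|r\Phi_1(t)|\le(\ell+1)H\sup_i\sup|V_i|$. For $n\ge2$ we have $n\le2(n-1)$, so Proposition \ref{prop:flow} gives
\[
|r^n\Phi_n(t)|\le(C_0r\Lambda_t)^n\le\bigl((1+C_0^2)\,b\bigr)^{n-1}.
\]
Thus $\eps\mapsto\Phi^{r\eps}_t$ satisfies (H), with $(1+C_0^2)b$ in place of $b$. Its logarithm has coefficients $r^nL_n(t)$. Proposition \ref{prop:det} gives \eqref{coef}, and gives \eqref{rem} with $\Phi^\eps_t$ in place of $Y^\eps_t$. Finally,
$\eps\Lambda_t\le\ee\kappa r\Lambda_t/(Cb)\le\ee\kappa/(2C)\le c_0$
for $C$ large, so $\Phi^\eps_t(y)=Y^\eps_t(y)$.
\end{proof}

For $n=\lfloor\kappa r/\eps\rfloor$ the right-hand side of \eqref{rem} is at most $\ee^{-(n+1)}\le\ee^{-\kappa r/\eps}$. This leads to the main result.

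\begin{theorem}[Chen--Strichartz formula with remainder]\label{thm:main}
Let $X^1,\dots,X^\ell$ be arbitrary semimartingales. Almost surely, the following holds for all analytic $V_i$, all $t>0$, all compact $Q\subset U\cap\Rb^N$ and all
\[
0<\alpha<2\pi\inf_{y\in Q}\rho(v_t,y).
\]
For all large $n$ we have $\sup_Q|L_n(t)|\le n!\,\alpha^{-n}$, and for all small $\eps>0$ we have
\[
\sup_{y\in Q}\bigl|Y^\eps_t(y)-\exp\bigl(L^\eps_{\le\lfloor\alpha/\eps\rfloor}(t)\bigr)(y)\bigr|\le\ee^{-\alpha/\eps}.
\]
\end{theorem}

\begin{proof}
Choose $r$ with $\alpha/(2\pi)<r<\inf_Q\rho(v_t,\cdot)$. By continuous dependence on the initial point, the trajectories of $v_t$ from $Q$ over $|\zeta|\le r$ fill a compact set $K\subset U$. With $H=r|X_t|$, the radius $r$ is admissible for all $y\in Q$. These choices may depend on the path, since Proposition \ref{prop:uniform} is a pathwise statement.

For the first claim, use \eqref{coef} with $\kappa\in(\alpha/r,2\pi)$, and note that $\prod_{j<n}(j+Cb)/n!$ grows at most polynomially in $n$. For the second, use \eqref{rem} with $\kappa=\alpha/r$. It applies as soon as $\lfloor\alpha/\eps\rfloor\ge Cb$.
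\end{proof}

We now take $\eps=1$, and drop it from the notation.

\begin{corollary}[Small times]\label{cor:time}
Let $y$ be a real interior point of a compact set $K\subset U$.
\begin{enumerate}
\item[(a)] There are deterministic $c,c'>0$ such that, for all $t>0$ with $\Lambda_t\le c'$,
\[
\bigl|Y_t(y)-\exp\bigl(L_{\le\lfloor c/\Lambda_t\rfloor}(t)\bigr)(y)\bigr|\le\ee^{-c/\Lambda_t}.
\]
Almost surely this applies to all small $t$.
\item[(b)] Let $X$ be any L\'evy process, $H>0$ and $0<\kappa<2\pi$. Let $r_t$ be the largest admissible radius for $(t,y)$. Then $r_t\ge c/|X_t|$ for a deterministic $c>0$, and
\[
\lim_{t\downarrow0}\Pb\Bigl(\bigl|Y_t(y)-\exp\bigl(L_{\le\lfloor\kappa r_t\rfloor}(t)\bigr)(y)\bigr|\le\ee^{-\kappa r_t}\Bigr)=1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Since $v_t=O(|X_t|)$ on $K$, there is $c>0$ such that every $r\le c/|X_t|$ is admissible. For (a) take $\kappa=H=1$ and $r=c/\Lambda_t$ in \eqref{rem}. Then $b=1+c^2$, so $\lfloor r\rfloor\ge Cb$ when $\Lambda_t$ is small.

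For (b) we need $\lfloor\kappa r_t\rfloor\ge C(1+r_t^2\Lambda_t^2)$ with probability tending to one. As $r_t\to\infty$ and $r_t\le H/|X_t|$, it suffices to show that $\Lambda_t^2/|X_t|\to0$ in probability. Let $\sigma^2$ be the trace of the Gaussian covariance of $X$. In Lemma \ref{lem:max}, let $M$ consist of the Gaussian part and the compensated jumps of size at most $\delta$. Then $\sum_i\langle M^i\rangle_t=\sigma_\delta^2t$, where $\sigma_\delta\to\sigma$ as $\delta\to0$. With probability tending to one there is no larger jump in $[0,t]$, and then $|A^i|_t=O(t)$. Letting first $t$ and then $\delta$ tend to zero, we get
\[
\limsup_{t\downarrow0}\Pb(\Lambda_t^2>xt)\le16\sigma^2/x\qquad(x>0).
\]
If $\sigma=0$, then $\Lambda_t^2/t\to0$ in probability, and we use $|X_t|\ge t$. If $\sigma>0$, then $\Lambda_t^2/t$ is bounded in probability. Moreover some $X^i_t$ has a density bounded by $O(t^{-1/2})$, so $t/|X_t|\to0$ in probability.
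\end{proof}

The tree norm also yields a convergence theorem of Ben Arous's type for all semimartingales. It applies, for example, to affine vector fields.

\begin{proposition}[Exact formula]\label{prop:exact}
Suppose that $|V_{[w]}|\le C^{g(w)}$ for all words $w$, on a complex neighbourhood of the real point $y$. Then there is $c>0$ such that, whenever $|\eps|\Lambda_t\le c$, the series $L^\eps(t)$ converges on that neighbourhood and $Y^\eps_t(y)=\exp(L^\eps(t))(y)$.
\end{proposition}

\begin{proof}
Let $T_aZ=\int Z_-\,\dd I_a$. The operator $T_{\mathbf e_j}$ maps a product of tree integrals to a tree integral. Integration by parts gives
\[
T_{a+\mathbf e_j}Z=X^j\,T_aZ-T_{\mathbf e_j}T_aZ-T_a(X^jZ).
\]
By induction, $I_w$ is a signed sum of at most $3^{g(w)}$ products of tree integrals, each with $g(w)$ vertices in total. Hence $|I_w|\le(3\Lambda_t)^{g(w)}$ and $|J_w|\le(6\Lambda_t)^{g(w)}$. By the Dynkin--Specht--Wever theorem,
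\[
L_n=\sum_{g(w)=n}\frac{V_{[w]}}{|w|}\sum_{w=w_1\cdots w_k}\frac{(-1)^{k-1}}kJ_{w_1}\cdots J_{w_k}.
\]
There are at most $(2\ell+2)^n$ words of grade $n$, so $|L_n|\le(24(\ell+1)C\Lambda_t)^n$. For $c$ small, $\exp(L^\eps)(y)$ and $\Phi^\eps_t(y)$ are therefore holomorphic in $|\eps|<2c/\Lambda_t$. They have the same Taylor series.
\end{proof}

\section{Generic divergence}\label{sec:generic}

We show that convergence is exceptional, and that the rate in Theorem \ref{thm:main} is typically exact. Fix $t>0$ and $y\in\Rb^N$, and let $U=\Cb^N$. For $1\le i\le\ell$ define the bridge and its transform by
\[
B^i_s:=X^i_s-\frac stX^i_t,\qquad
\mathcal E_i(\xi):=\int_0^t\ee^{\xi s/t}\,\dd B^i_s=-\frac\xi t\int_0^t\ee^{\xi s/t}B^i_s\,\dd s .
\]
Let $\mathcal N_t$ be the event that $X$ is not linear on $[0,t]$, that is, $B\not\equiv0$. Outside $\mathcal N_t$ the series reduces to its first term.

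\begin{theorem}[Exact rate of divergence]\label{thm:generic}
Let $\mathcal V$ be a finite-dimensional real space of real entire vector fields that contains all polynomial vector fields of degree at most three. For Lebesgue almost every $V\in\mathcal V^{\ell+1}$, the following holds almost surely on $\mathcal N_t$.
\begin{enumerate}
\item[(a)] For any semimartingale $X$, we have $\limsup_n|L_n(t)(y)/n!|^{1/n}>0$. In particular $L^\eps(t)(y)$ diverges for every $\eps\ne0$.
\item[(b)] If $X$ is a L\'evy process, then
\[
\limsup_{n\to\infty}\Bigl|\frac{L_n(t)(y)}{n!}\Bigr|^{1/n}=\frac1{2\pi\rho(v_t,y)}.
\]
\end{enumerate}
\end{theorem}

The proof needs four lemmas. For a fixed path, we use the linear coordinates $v=v_t$ and $W=(V_1,\dots,V_\ell)$ on $\mathcal V^{\ell+1}$. Each $L_n(t)(y)$ is a polynomial in $(v,W)$. We first compute its part linear in $W$. The poles that appear are the kind of obstruction used in the study of the logarithmic signature \cite{LS,BGW}.

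\begin{lemma}\label{lem:linear}
Let $m_i(\xi)=\xi\,\mathcal E_i(\xi)/(\ee^\xi-1)=\sum_nm_{i,n}\xi^n$. Then
\[
L^\eps(t)=\eps v+\eps\sum_{i=1}^\ell m_i(\eps\ad_v)W_i+O(W^2).
\]
\end{lemma}

\begin{proof}
Consider a letter $a$ of grade at least two. If it involves the index $0$, then $I_a=0$. Otherwise $D_a=O(W^2)$. So only words in letters of grade one, with at most one letter other than $\mathbf e_0$, matter in \eqref{words}. Their iterated integrals are defined pathwise by integration by parts. Since $\sum_iV_i\,\dd X^i_s=v\,\dd s/t+\sum_{i\ge1}W_i\,\dd B^i_s$, we obtain modulo $W^2$
\[
\varphi^\eps_t=\ee^{\eps v}+\eps\sum_i\int_0^t\ee^{\eps vs/t}\,W_i\,\ee^{\eps v(t-s)/t}\,\dd B^i_s
=\Bigl(1+\eps\sum_i\mathcal E_i(\eps\ad_v)W_i\Bigr)\ee^{\eps v}.
\]
We compare this with
$\ee^{\eps v+Z}=\bigl(1+\frac{\ee^{\eps\ad_v}-1}{\eps\ad_v}Z\bigr)\ee^{\eps v}+O(Z^2)$.
\end{proof}

\begin{lemma}\label{lem:fourier}
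On $\mathcal N_t$ there is an $i$ with $\limsup_n|m_{i,n}|^{1/n}>0$. If $X$ is a L\'evy process, then almost surely on $\mathcal N_t$ there is an $i$ with $\mathcal E_i(2\pi\ii)\ne0$ and $\lim_n|m_{i,n}|^{1/n}=1/(2\pi)$.
\end{lemma}

\begin{proof}
If $m_i$ is entire, then $\mathcal E_i(2\pi\ii k)=0$ for all integers $k\ne0$. So $B^i$ is constant almost everywhere. It is right-continuous and vanishes at $0$ and $t$, so $B^i\equiv0$. This proves the first claim.

Let $X$ be a L\'evy process, and let $c(s)$ be $\cos(2\pi s/t)$ or $\sin(2\pi s/t)$. We claim that $\int_0^tc\,\dd X^i\ne0$ almost surely on $\{B^i\not\equiv0\}$. If $X^i$ has a Gaussian part, the integral has a density. Otherwise, almost surely on this event, $X^i$ has a jump of modulus greater than $1/k$ in $(0,t]$, for some $k\in\Nb$. Given the number and sizes of these jumps and the rest of the process, their times are independent and uniform on $[0,t]$. For $S$ uniform on $[0,t]$, the variable $c(S)$ has no atoms. The claim follows.

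So the real and imaginary parts of $\mathcal E_i(2\pi\ii)=\int_0^t\ee^{2\pi\ii s/t}\,\dd X^i_s$ are both non-zero. The only poles of $m_i$ in $|\xi|<4\pi$ are $\pm2\pi\ii$. Their residues give
\[
m_{i,n}=-2\,(2\pi)^{-n}\operatorname{Re}\bigl(\ii^{-n}\mathcal E_i(2\pi\ii)\bigr)+O\bigl((3\pi)^{-n}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $v$ be entire with $\rho=\rho(v,y)<\infty$. Then some monomial vector field $W=x^\nu\partial_j$ with $|\nu|\le3$ satisfies $\limsup_n|\ad_v^nW(y)/n!|^{1/n}\ge1/\rho$.
\end{lemma}

\begin{proof}
Let $u$ be the trajectory of $v$ from $y$, and let the matrix $P$ solve $P'=-P\,v^{(1)}(u)$, $P(0)=1$. Then $(P\,W(u))'=P\,[v,W](u)$, and so
\[
P(\zeta)W(u(\zeta))=\sum_n\frac{\zeta^n}{n!}\ad_v^nW(y).
\]
Taking $W=v$ gives $Pu'=v(y)$. This vector is non-zero, because $\rho<\infty$.

If the lemma fails, all the matrices $u^\nu P$ with $|\nu|\le3$ extend holomorphically to a disc of radius greater than $\rho$. Then each $u_j=(u_jP_{11})/P_{11}$ is meromorphic there. By the definition of $\rho$, the function $u$ has a pole $\zeta_0$ with $|\zeta_0|=\rho$. Let $p\ge1$ be the largest order of this pole among the components $u_j$. As every $u_j^3P$ is holomorphic, $P=O(|\zeta-\zeta_0|^{3p})$. Hence $v(y)=Pu'=O(|\zeta-\zeta_0|^{2p-1})$, which forces $v(y)=0$. This is a contradiction.
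\end{proof}

The last lemma passes from the linear part to almost every parameter value. This use of potential theory follows the idea of P\'erez-Marco's theorem on generic divergence \cite{PM}.

\begin{lemma}\label{lem:potential}
Let $p_n\colon\Cb^D\to\Cb^N$ be polynomial maps. Suppose that
\[
A_R:=\limsup_n\sup_{|z|\le R}|p_n(z)|^{1/n}<\infty\ \text{ for all }R,\qquad
A':=\limsup_n\|p_n^{(1)}(0)\|^{1/n}>0 .
\]
Then $\limsup_n|p_n(z)|^{1/n}>0$ for almost every $z\in\Rb^D$. If $A_R\le A'$ for all $R$, this upper limit is at least $A'$ almost everywhere.
\end{lemma}

\begin{proof}
The vectors $e\in\Rb^D$ with $\limsup_n|p_n^{(1)}(0)e|^{1/n}<A'$ form a proper subspace. By polar coordinates, it suffices to prove the claims on the line $\Rb e$, for each unit vector $e$ outside this subspace.

Suppose that $\limsup_n|p_n(se)|^{1/n}\le\alpha$ on a set of real $s$ of positive measure. By Egorov's theorem this holds uniformly on a compact set $S\subset\Rb$ of positive measure. Such a set is not polar. The two-constants theorem \cite[Section 4.3]{Ransford} thus provides $R>1$ and $\gamma\in(0,1)$ such that every entire function $p$ satisfies
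\[
\max_{|s|\le1}|p|\le\Bigl(\max_S|p|\Bigr)^\gamma\Bigl(\max_{|s|\le R}|p|\Bigr)^{1-\gamma}.
\]
With Cauchy's estimate at $s=0$ we get $A'\le\alpha^\gamma A_R^{1-\gamma}$. Hence $\alpha>0$, and $\alpha\ge A'$ if $A_R\le A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
All quantities are jointly measurable in the path and in $V$, since $1/\rho(v,y)=\limsup_n|(v^n\id)(y)/n!|^{1/n}$. By Fubini's theorem, we may fix a path in $\mathcal N_t$ for which Lemma \ref{lem:fourier} holds, and prove the claims for almost every $(v,W)$. Put $p_n=L_n(t)(y)/n!$, extended to complex $(v,W)$. By Lemma \ref{lem:linear}, its derivative at $(v,0)$ in the direction $W_i$ is
\begin{equation}\label{derivative}
\frac{m_{i,n-1}}{n!}\,\ad_v^{n-1}W_i(y).
\end{equation}

(a) Let $f(x)=1+x_1-y_1$, $v^*=f^2\partial_1$ and $W_i=f^3\partial_1$. Then $\ad_{v^*}^nW_i=n!\,f^{n+3}\partial_1$. Apply Lemma \ref{lem:potential} in the variables $(v-v^*,W)$. We have $A'>0$ by \eqref{derivative} and Lemma \ref{lem:fourier}. We have $A_R<\infty$ by \eqref{coef}, because a sufficiently small $r$ is admissible for all $V$ in a bounded set.

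(b) The upper bound is Theorem \ref{thm:main}. For the lower bound fix $v$, where we may assume $\rho=\rho(v,y)<\infty$, and apply Lemma \ref{lem:potential} in the variable $W$ alone. The first term $v_t=v$ does not change with $W$. So every $r<\rho$ is admissible for all complex $W$, with the same $K$ and $H$. By \eqref{coef}, $A_R\le1/(2\pi\rho)$ for every $R$. By \eqref{derivative} and Lemmas \ref{lem:fourier} and \ref{lem:cubic}, $A'\ge1/(2\pi\rho)$. The lower bound follows for almost every $W$.
\end{proof}

\section{Optimality among all vector fields}\label{sec:lower}

Theorem \ref{thm:generic} leaves open whether some resummation of the series could be more accurate than truncation. We exclude this for one explicit system. Let $\ell=1$, $N=2$ and
\[
V_0=(1-x^2)\,\partial_x+2xz\,\partial_z,\qquad V_1=x\,\partial_z,\qquad
Q=\Bigl\{|x|\le\frac{21}{20},\ \Bigl|z+\frac{X^1_t}{2t}\Bigr|\le1\Bigr\}.
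\]

\begin{theorem}[No better logarithm]\label{thm:lower}
For this system $2\pi\inf_Q\rho(v_t,\cdot)=\pi^2/t$. Almost surely on $\{\mathcal E_1(2\pi\ii)\ne0\}$ there is $\eps_0>0$ such that
\[
\sup_{y\in Q}\bigl|Y^\eps_t(y)-\exp(Z)(y)\bigr|\ge\ee^{-\pi^2/(\eps t)}
\]
for all $0<\eps<\eps_0$ and every locally Lipschitz vector field $Z$ whose time-one map is defined on $Q$. For a L\'evy process this holds almost surely on $\mathcal N_t$.
\end{theorem}

Together with Theorem \ref{thm:main}, this gives on the same event
\[
\lim_{\eps\downarrow0}\ \eps\log\inf_Z\sup_Q|Y^\eps_t-\exp(Z)|=-2\pi\inf_Q\rho(v_t,\cdot),
\]
and truncations of the Chen--Strichartz series achieve this rate. No bound on $Z$ or on its Lipschitz constant is assumed. The proof combines a Melnikov-type computation, which is exact here, with a fact from Conley index theory: an isolated invariant set of a time-one map is invariant under the flow \cite{Mrozek}.

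\begin{proof}
We fix the path and put $h=\eps t$, which we take small. Constants may depend on the path and on $t$, but not on $h$ or $Z$. We use $z+X^1_t/(2t)$ as the new coordinate $z$. This replaces $X^1$ by $B=B^1$ in \eqref{sde}, and gives $v_t=tV_0$ and $Q=[-\frac{21}{20},\frac{21}{20}]\times[-1,1]$.

\smallskip\noindent\emph{Step 1: the flow.}
The flow of $V_0$ at time $u$ is $(x,z)\mapsto(\phi_u(x),z/\phi_u'(x))$, where
\[
\phi_u(x)=\frac{\sinh u+x\cosh u}{\cosh u+x\sinh u},\qquad
\phi_u'(x)=(\cosh u+x\sinh u)^{-2}.
\]
The singular times solve $\ee^{2u}=(x-1)/(x+1)$, and there are none for $x=\pm1$. For $|x|<1$ they satisfy $|u|\ge\pi/2$, and this value is attained at $x=0$. For $1<|x|\le21/20$ they satisfy $|u|\ge\frac12\log41>\pi/2$. Hence $\inf_Q\rho=\pi/(2t)$.

By variation of constants, the map $\Phi=Y^\eps_t$ is
\[
\Phi(x,z)=\bigl(\phi_h(x),\,\mu(x)(z+f(x))\bigr),\qquad
\mu=\frac1{\phi_h'},\qquad
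f=\eps\int_0^t\phi'_{\eps s}\,\phi_{\eps s}\,\dd B_s .
\]
On $[-2,2]$ we have $\log\mu(x)=2xh+O(h^2)$. Since $B_0=B_t=0$, integration by parts gives $f=O(h^2)$ in $C^1([-2,2])$. Define
\[
z_+=-\sum_{k\ge0}\phi'_{kh}\cdot(f\circ\phi_{kh})\ \text{ on }[-\tfrac34,2],\qquad
z_-=\sum_{k<0}\phi'_{kh}\cdot(f\circ\phi_{kh})\ \text{ on }[-2,\tfrac34].
\]
In these sums $\phi_{kh}$ stays in $[-2,2]$, and $|\phi'_{kh}|+|\phi''_{kh}|\le C\ee^{-2|k|h}$. So $z_\pm=O(h)$ in $C^1$. Shifting the index shows that $z_\pm\circ\phi_h=\mu\,(z_\pm+f)$, that is, both graphs are invariant under $\Phi$.

\smallskip\noindent\emph{Step 2: the splitting.}
Let $\Delta=z_--z_+$ on $[-\frac12,\frac12]$. Using $\phi_u(\tanh\theta)=\tanh(\theta+u)$ we find
\[
\Delta(\tanh\theta)=S(\theta)\cosh^2\theta,\qquad
S(\theta)=\eps\sum_{k\in\mathbb Z}\int_0^t\chi(\theta+kh+\eps s)\,\dd B_s,\qquad
\chi=\tanh\cdot\sech^2 .
\]
The function $S$ is $h$-periodic, and has mean zero because $\chi$ is odd. With $\omega=2\pi/h$, its first Fourier coefficient is $\widehat\chi(\omega)\,\mathcal E_1(2\pi\ii)/t$, where
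\[
|\widehat\chi(\omega)|=\Bigl|\int_\Rb\chi(\theta)\,\ee^{-\ii\omega\theta}\,\dd\theta\Bigr|=\frac{\pi\omega^2}{2\sinh(\pi\omega/2)}.
\]
Let $2\delta$ be the modulus of this coefficient, and put $\eta=\ee^{-\pi^2/h}$. Then $\delta\ge c\eta/h^2$. The mean of $|S|$ is at least $2\delta$, so the positive and negative parts of $S$ each have mean at least $\delta$. Hence $\Delta(\tanh\theta)$ takes a value $\ge\delta$ and a value $\le-\delta$ on every $\theta$-interval of length $h$ in its domain.

\smallskip\noindent\emph{Step 3: pseudo-orbits.}
Consider sequences $p_k=(x_k,z_k)$ with $p_{k+1}=\Phi(p_k)+e_k$ and $|e_k|\le\eta$. Put $I_+=[-\frac12,\frac{21}{20}]$ and $I_-=-I_+$. We claim the following. Given $x_0\in I_+$ and $(e_k)_{k\ge0}$, there is exactly one bounded forward sequence. It depends continuously on the data in the product topology, and satisfies
\begin{equation}\label{shadow}
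x_k\in I_+,\qquad|z_k-z_+(x_k)|\le C\eta/h<\delta/2\qquad(k\ge0).
\end{equation}
The same holds for backward sequences, $k\le0$, with $I_-$ and $z_-$.

Indeed, the increasing map $\phi_h$ moves the points of $[-\frac12,\frac12]$ to the right by at least $h/2$, and moves $\frac{21}{20}$ to the left by at least $h/20$. As $\eta=o(h)$, the $x_k$ stay in $I_+$, and $x_k\ge\frac12$ for $k\ge4/h$. Therefore $\mu(x_k)\cdots\mu(x_j)\ge c\,\ee^{(j-k)h/2}$ for $j\ge k\ge0$. By invariance of the graph, $d_k=z_k-z_+(x_k)$ satisfies
\[
d_{k+1}=\mu(x_k)d_k+r_k,
\]
where $|r_k|\le2\eta$ and $r_k$ depends only on $x_k$ and $e_k$. The only bounded solution is the uniformly convergent sum $d_k=-\sum_{j\ge k}r_j/(\mu(x_k)\cdots\mu(x_j))$, which gives \eqref{shadow}. In the backward case we use $\phi_{-h}(x)=-\phi_h(-x)$ to see that $x_k\in I_-$, and that $x_k\le-\frac12$ for $k\le-4/h$. The bounded solution is then $d_k=\sum_{j<k}\mu(x_{j+1})\cdots\mu(x_{k-1})r_j$, with the same estimate. All these bounded sequences have $z_k=O(h)$, and so lie in $Q$.

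\smallskip\noindent\emph{Step 4: an invariant set.}
Suppose that $\Psi=\exp(Z)$ satisfies $\sup_Q|\Psi-\Phi|<\eta$. After cutting off $Z$ away from the trajectories that start in $Q$ and run for unit time, we may assume that it generates a global flow $\psi_s$ on $\Rb^2$. Let $\mathcal S$ be the compact set of points whose two-sided $\Psi$-orbit stays in $Q$. Such orbits are bounded pseudo-orbits. By Step 3, every $(x,z)\in\mathcal S$ has $z=O(h)$, and
\begin{equation}\label{gap}
|\Delta(x)|<\delta\qquad\text{if }|x|\le\tfrac12 .
\end{equation}
A point with $x=\frac{21}{20}$ has no $\Psi$-preimage in $Q$, and a point of $Q$ with $x=-\frac{21}{20}$ is mapped out of $Q$. So $\mathcal S$ lies in the interior of $Q$. For small $|s|$ the set $\psi_s(\mathcal S)$ is therefore a $\Psi$-invariant subset of $Q$, and so is contained in $\mathcal S$. By iteration, $\psi_s(\mathcal S)\subset\mathcal S$ for all $s$.

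\smallskip\noindent\emph{Step 5: a connecting orbit.}
By Step 2 there are $x^-<x^+$ in $[0,\tanh2h]$ with $\Delta(x^-)\le-\delta$ and $\Delta(x^+)\ge\delta$. Let $(x_0,e)$ belong to the compact convex set $[x^-,x^+]\times([-\eta,\eta]^2)^{\mathbb Z}$. Let $(p^+_k)_{k\ge0}$ and $(p^-_k)_{k\le0}$ be the bounded sequences of Step 3, and put $D=z_0^--z_0^+$. By \eqref{shadow}, $|D-\Delta(x_0)|<\delta$. Set $p_k=p_k^+$ for $k\ge0$ and $p_k=p_k^-$ for $k<0$. With $\operatorname{pr}$ the nearest-point projection onto $[x^-,x^+]$, the map
\[
(x_0,e)\longmapsto\Bigl(\operatorname{pr}(x_0-D),\ \bigl(\Psi(p_k)-\Phi(p_k)\bigr)_{k\in\mathbb Z}\Bigr)
\]
is a continuous self-map of that set. By the Schauder--Tychonoff theorem it has a fixed point. We have $D>0$ when $x_0=x^+$ and $D<0$ when $x_0=x^-$. So at the fixed point $x_0$ is interior and $D=0$. Then $p_{k+1}=\Psi(p_k)$ for all $k\in\mathbb Z$, and $p_0\in\mathcal S$.

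By Step 4, the arc $\{\psi_s(p_0):0\le s\le2\}$ lies in $\mathcal S$. Write $x_0=\tanh\theta_0$. Along the arc, the first coordinate passes from $\tanh\theta_0$ to $\tanh(\theta_0+2h)+O(\eta)\ge\tanh(\theta_0+h)$. By Step 2 the arc contains a point with $|x|\le\frac12$ and $|\Delta(x)|\ge\delta$. This contradicts \eqref{gap}.

The statement for L\'evy processes follows from Lemma \ref{lem:fourier}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

For analytic vector fields and any driving semimartingale, the Chen--Strichartz series determines the flow up to an exponentially small error. It typically diverges, and the exponent $2\pi\rho(v_t,y)$ cannot be increased in general. The genericity assumption in Theorem \ref{thm:generic} is needed, as Proposition \ref{prop:exact} shows.

Our lower bounds concern a fixed time. We do not claim that the small-time rates of Corollary \ref{cor:time} are attained by every L\'evy process. For a compound Poisson driver, for example, the first term is exact until the first jump.

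Le Borgne \& Marbach \cite{LM} recently proved that, for deterministic integrable controls and analytic vector fields, Sussmann's infinite product of exponentials converges locally. We do not know whether a product of that kind converges for semimartingales with jumps.

\end{document}
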